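\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand\R{{\mathbf R}}
\newcommand\Z{{\mathbf Z}}
\newcommand\Lam{{\mathcal L}}
\newcommand\head[1]{\medskip\noindent{\bf #1}\ }

\title{A short proof of strong rigidity for $\Out(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Farb and Handel proved that, for $n\geq 4$, every injective homomorphism
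from a finite index subgroup of $\Out(F_n)$ to $\Out(F_n)$ is the
restriction of an inner automorphism. We give a short proof. Apart from
classical facts, it uses only the expansion factor homomorphism and the
Kolchin theorem of Bestvina, Feighn and Handel. It needs no
classification of abelian subgroups, no hyperbolic complex, and no
rigidity theorem for a graph.
\end{abstract}

\tableofcontents

\section{Introduction}

The outer automorphism group $\Out(F_n)$ of a free group shares many
rigidity properties with lattices in Lie groups and with mapping class
groups. Khramtsov \cite{Kh} and Bridson--Vogtmann \cite{BV} showed that
all its automorphisms are inner when $n\geq 3$. Their arguments rely on
finite subgroups, and so do not apply to torsion-free subgroups of finite
index. Farb and Handel \cite{FaH} proved rigidity for all finite index
subgroups, in analogy with Mostow rigidity and with a theorem of Ivanov
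\cite{Iv} on mapping class groups. The purpose of this paper is to give a
simpler proof of their theorem.

\subsection{Statement of results}

\begin{theorem}[Farb--Handel]\label{main}
Suppose that $n\geq 4$, that $\Gamma$ has finite index in $\Out(F_n)$, and
that $\Phi:\Gamma\to\Out(F_n)$ is an injective homomorphism. Then some
$g\in\Out(F_n)$ satisfies $\Phi(\gamma)=g\gamma g^{-1}$ for every
$\gamma\in\Gamma$.
\end{theorem}

As in \cite{FaH}, this has the following consequences.

\begin{corollary}\label{cor}
For $n$ and $\Gamma$ as above, $\Gamma$ is co-Hopfian, $\Aut(\Gamma)$ is
isomorphic to the normalizer of $\Gamma$ in $\Out(F_n)$, and the natural
map from $\Out(F_n)$ to its abstract commensurator is an isomorphism.
\end{corollary}

\head{Comparison with earlier proofs.}
The proof in \cite{FaH} combines the work of Bestvina--Feighn--Handel on
the Tits alternative with the classification of abelian subgroups by
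Feighn--Handel \cite{FeH}, and then normalizes $\Phi$ in many stages.
Horbez--Wade \cite{HW} found a different proof for commensurations, which
Hensel--Horbez--Wade \cite{HHW} extended to all injections. That route
uses the hyperbolicity of relative free factor graphs, the description of
their boundaries by arational trees, and a rigidity theorem for a graph of
free splittings. It also covers $n=3$ and many subgroups of infinite
index, which we do not treat.

We quote two results that are not classical: the existence of expansion
factors (Theorem~\ref{laminations}) and the Kolchin theorem
(Theorem~\ref{kolchin}). Both come from the papers \cite{BFH1,BFH2} on the
Tits alternative, which are also used in \cite{FaH}. We use no result of
\cite{FaH,FeH,HW,HHW,BW}.

\head{Sources of the ideas.}
The plan of treating one basis and then passing to adjacent bases is that
of \cite{FaH}, and the equivariance argument in \S\ref{s:reduction} goes
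back to Ivanov. The use of products of $2n-4$ free groups, and the count in
\S\ref{s:products}, are due to Horbez--Wade \cite{HW}, who credit Bridson
with suggesting direct products. Bridson--Wade \cite{BW} classified all
such products. We need only the much easier unipotent case, which we prove
directly.

The reduction to that case, in \S\ref{s:growth}, is modelled on arguments
of Gersten \cite{Ge} and Bridson \cite{Br} about actions on CAT(0) spaces.
In particular, Bridson used induced actions to handle finite index
subgroups, and centralizers to show that translations are orthogonal. We
replace the CAT(0) space by a pairing built from expansion factors. This
pairing and the use of diagonal subgroups in \S\ref{s:one} are, as far as
we know, the new ingredients.

\subsection{Outline of the proof of Theorem~\ref{main}}

Let $X=(x_1,\dots,x_n)$ be a basis of $F_n$ and let
$B=\langle x_1,x_2\rangle$. Multiplying $x_3,\dots,x_n$ on the left and
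right by elements of $B$ gives a subgroup $P\cong B^{2n-4}$ of
$\Out(F_n)$. The proof turns on one observation: the diagonal subgroup
$$\{x_3\mapsto x_3w,\ x_4\mapsto x_4w\ :\ w\in B\}$$
becomes a single factor when $x_3$ is replaced by $x_3x_4^{-1}$.

\head{Step 1 (Reduction):}
It is enough to show that, for each $X$, the map $\Phi$ agrees with
conjugation by some $g_X$ on a large subgroup of $P$, and that $g_X$ does
not depend on $X$.

\head{Step 2 (Polynomial growth):}
We define a conjugation invariant pairing on $\Out(F_n)$ that detects
exponential growth of $\Phi$-images. The observation gives two orthogonal
elements that have the same norm as their product. This norm must be zero,
and so $\Phi(P\cap\Gamma)$ has no exponentially growing element.

\head{Step 3 (Products of free groups):}
The Kolchin theorem now applies. An induction on $n$ shows that $\Phi$
takes normal subgroups of the factors of $P$ into the factors associated
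to some other basis.

\head{Step 4 (One basis):}
By the observation, $\Phi$ also takes diagonal subgroups into single
factors. This forces the maps on the factors to come from one isomorphism
of rank two free factors, and produces $g_X$.

\head{Step 5 (All bases):}
A calculation of centralizers shows that Nielsen moves do not change $g_X$.

\section{Twists of free groups}\label{s:twists}

This section contains the elementary calculations used in the rest of the
paper.

\head{Notational conventions.}
A representative in $\Aut(F_n)$ of $\phi\in\Out(F_n)$ is written
$\hat\phi$, and $i_c$ is the conjugation $x\mapsto cxc^{-1}$. Bases are
ordered. The \emph{letters} of a basis are its elements and their
inverses. A conjugacy class \emph{involves} a letter $y$ if its cyclically
reduced word contains $y^{\pm1}$. It is \emph{carried} by a subgroup if it
meets that subgroup.

\subsection{Free groups}

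We use the following standard facts.

\begin{enumerate}
\item[(F1)] In a free group, roots are unique and nontrivial elements have
cyclic centralizers. So nonabelian subgroups have trivial centralizers, and
two representatives of an outer automorphism that agree on a nonabelian
subgroup are equal.
\item[(F2)] In a nonabelian free group $M$, nontrivial normal subgroups are
nonabelian, and any two of them intersect nontrivially. So if $M$ embeds in
a product of two groups, one of the two projections is injective on $M$.
\item[(F3)] Two injective homomorphisms $p,q$ from a nonabelian free group
to a free group are equal if they agree on a nontrivial normal subgroup
$N$. Indeed, $q(u)^{-1}p(u)$ centralizes $p(N)$ for every $u$.
\item[(F4)] Nontrivial free factors are self-normalizing. The intersection
of two free factors is a free factor of each, so nested free factors of the
same rank are equal. If every element of a subgroup $U$ is conjugate into a
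free factor $A$, then so is $U$. (In the Bass--Serre tree of $A*A'$, two
nontrivial elements fixing different vertices have a hyperbolic product.)
\end{enumerate}

\begin{lemma}\label{ranktwo}
Let $\theta:F_2\to F_2$ be an injective homomorphism. Suppose that for each
$\alpha$ in a finite index subgroup of $\Aut(F_2)$ there is
$\alpha'\in\Aut(F_2)$ with $\alpha'\theta=\theta\alpha$. Then $\theta$ is
onto.
\end{lemma}

\begin{proof}
Let $F_2=\langle a,b\rangle$ and $c=aba^{-1}b^{-1}$. The stabilizer $S$ of
$c$ in $\Aut(F_2)$ contains the Nielsen automorphisms $a\mapsto ab$ and
$b\mapsto ba$, which generate $\SL(2,\Z)$ on homology. So $S$ is not
virtually solvable. Let $S'$ be the group of automorphisms that preserve
$\theta(F_2)$ and fix $\theta(c)$. Restriction to $\theta(F_2)$ gives a
homomorphism $S'\to S$ whose image has finite index, and
$S'\cap\Inn(F_2)$ is cyclic. Hence the image of $S'$ in
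$\Out(F_2)=\GL(2,\Z)$ is not virtually solvable, and so contains a
hyperbolic element of $\SL(2,\Z)$.

This element is a pseudo-Anosov mapping class of the once-punctured torus,
so the only nontrivial conjugacy classes it fixes are peripheral. Thus
$\theta(c)$ is conjugate to $c^k$ for some $k\neq0$. A nontrivial
commutator in a free group is not a proper power \cite{Sc}, so $k=\pm1$. By
Nielsen's criterion \cite[Theorem~3.9]{MKS}, two elements whose commutator
is conjugate to $c^{\pm1}$ form a basis of $F_2$.
\end{proof}

\subsection{Twist groups}

To a basis $X=(x_1,\dots,x_n)$ of $F_n$ we associate
$$B=\langle x_1,x_2\rangle\qquad\text{and}\qquad
Y=\{x_3^{\pm1},\dots,x_n^{\pm1}\}.$$
For the rest of this section, $n\geq3$. Given a letter $y$, let $A_y$ be
the free factor generated by the letters other than $y^{\pm1}$. For
$w\in A_y$, the \emph{twist} $\hat\tau_y(w)$ is the automorphism that is
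the identity on $A_y$ and sends $y$ to $yw$. Thus $\hat\tau_{y^{-1}}(w)$
sends $y$ to $w^{-1}y$. The group $R_y=\tau_y(A_y)<\Out(F_n)$, for any
basis and any letter, is called a \emph{twist group}.

By (F1), $\tau_y$ is an injective homomorphism, and $R_y$ and $R_{y^{-1}}$
generate their direct product. Likewise, for $N\leq B$ we have a direct
product
$$P_X(N)=\prod_{y\in Y}\tau_y(N)<\Out(F_n).$$

Three identities describe how twists depend on the basis. Each is checked
on generators. First, for $\hat g\in\Aut(F_n)$,
\begin{equation}\label{natural}
g\,\tau_y(w)\,g^{-1}=\tau_{\hat g(y)}(\hat g(w)),
\end{equation}
where the right side refers to the basis $\hat gX$. Second, if $y$ is
replaced by $ayc$ with $a,c\in A_y$, then
\begin{equation}\label{slide}
\tau_{ayc}(w)=\tau_y(cwc^{-1}).
\end{equation}
Third, let $y,z\in Y$ with $z\neq y^{\pm1}$, and let $u\in B$. If $\tau^*$
refers to the basis in which $y$ is replaced by $yuz^{-1}$, then
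\begin{equation}\label{diagonal}
\tau^*_z(w)=\tau_y(uwu^{-1})\,\tau_z(w)\qquad\text{for all }w\in B.
\end{equation}

The next lemma is well known.

\begin{lemma}\label{stable}
If $F_n=A_y*\langle t\rangle$, then $t\in A_y\,y^{\pm1}A_y$.
\end{lemma}

\begin{proof}
After multiplying $t$ on both sides by elements of $A_y$, we may assume
that the reduced word $t$ begins and ends with $y^{\pm1}$. So do its
nonzero powers, and they are at least as long as $t$. There is no
cancellation in an alternating product of such powers and nontrivial
elements of $A_y$. Since $y$ is such a product, $t$ has length one.
\end{proof}

\subsection{Fixed conjugacy classes}

\begin{lemma}\label{fixed}
Let $C$ be generated by part of a basis, and let $y,z$ be distinct letters
not in $C$. Let $p,q:M\to C$ be homomorphisms with $p(M)$ nonabelian.
Suppose that some conjugacy class involving $y$ is fixed by
$\phi_w=\tau_y(p(w))\tau_z(q(w))$ for every $w\in M$. Then $p=i_c\circ q$
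for some $c\in C$.
\end{lemma}

\begin{proof}
Put $p_y=p$ and $p_z=q$, and let $p_s$ be trivial for every other letter
$s\notin C$. Write the class as $s_1c_1\cdots s_kc_k$, with indices mod
$k$, where the $s_i$ are letters not in $C$, the $c_i$ lie in $C$, and
$c_i\neq1$ whenever $s_{i+1}=s_i^{-1}$. The sequence of pairs $(s_i,c_i)$
is unique up to cyclic permutation. Inverting the class if necessary, we
may assume that $s_1=y$.

The element $\phi_w$ acts on such sequences by keeping the $s_i$ and
sending
$$c_i\longmapsto p_{s_i}(w)\;c_i\;p_{s_{i+1}^{-1}}(w)^{-1}.$$
When $s_{i+1}=s_i^{-1}$ this is a conjugation, so the condition on $c_i$ is
preserved. The operation commutes with cyclic permutations and takes our
sequence to a cyclic permutation of itself. Its $k$th power therefore fixes
the sequence. With $s=s_2^{-1}$ we get $p(w)^k=c_1p_s(w)^kc_1^{-1}$ for all
$w$, and so $p=i_{c_1}\circ p_s$ by (F1). In particular $s\in\{y,z\}$. If
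$s=y$, then $c_1$ is nontrivial and centralizes $p(M)$, contrary to (F1).
Hence $s=z$.
\end{proof}

\begin{corollary}\label{centralizer}
Let $y$ be a letter, let $U\leq A_y$ be nonabelian, and let
$g\in\Out(F_n)$.
\begin{enumerate}
\item The conjugacy classes fixed by $\tau_y(U)$ are exactly those carried
by $A_y$.
\item If $g\tau_y(U)g^{-1}\leq R_y$, then $g$ has a representative with
$\hat g(A_y)=A_y$ and $\hat g(y)\in A_y\,y$. It satisfies
$g\tau_y(w)g^{-1}=\tau_y(\hat g(w))$ for all $w\in A_y$.
\item If $g$ centralizes $\tau_y(U)$, and $U$ is normal in a subgroup
$C\leq A_y$, then this $\hat g$ is the unique representative of $g$ that is
the identity on $C$. If $g$ also centralizes $\tau_{y^{-1}}(U)$, then
$\hat g(y)=y$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Lemma~\ref{fixed} with $C=A_y$, $z=y^{-1}$ and $q$ trivial.

In (2), part (1) shows that $g$ permutes the classes carried by $A_y$. By
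(F4), some representative $\hat g$ preserves $A_y$. By Lemma~\ref{stable},
after composing with some $i_c$, $c\in A_y$, we have
$\hat g(y)\in A_y\,y^\epsilon$ with $\epsilon=\pm1$. Then
$g\tau_y(w)g^{-1}=\tau_{y^\epsilon}(\hat g(w))$ by (\ref{natural}) and
(\ref{slide}). Since $R_y\cap R_{y^{-1}}$ is trivial, $\epsilon=1$.

In (3), $\hat g$ is the identity on $U$ by (2), and hence on $C$ by (F3).
By (F1) this determines $\hat g$. So under the last hypothesis the same
$\hat g$ serves for $y$ and $y^{-1}$, and
$\hat g(y)\in A_y\,y\cap yA_y=\{y\}$.
\end{proof}

\begin{corollary}[Diagonal subgroups]\label{diagonals}
Let $y,z\in Y$ be distinct, let $M$ be nonabelian, and let $p,q:M\to B$ be
injective homomorphisms. Suppose that
$$D=\{\tau_y(p(w))\,\tau_z(q(w)):w\in M\}$$
lies in a twist group $R$ of some basis. Then $z\neq y^{-1}$, and
$p=i_c\circ q$ for some $c\in B$.
\end{corollary}

\begin{proof}
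Let $A$ be the free factor of rank $n-1$ used to define $R$. By
Corollary~\ref{centralizer}(1), the classes fixed by $D$ are those carried
by $A$.

Suppose that $z=y^{-1}$. Then $D$ fixes every class carried by $A_y$, so
$A$ is conjugate to $A_y$ by (F4). Conjugating a basis does not change its
twist groups, so we may take $A=A_y$. By Lemma~\ref{stable} and
(\ref{slide}), $R$ is $R_y$ or $R_{y^{-1}}$. Neither contains $D$.

Thus $z\neq y^{-1}$, and $A_y\cap A_z$ has rank $n-2$. By (F4), some class
carried by $A$ involves $y$ or $z$. Apply Lemma~\ref{fixed} with $C=B$,
exchanging the roles of $y$ and $z$ if necessary.
\end{proof}

\section{Reduction to two propositions}\label{s:reduction}

From now on $n$, $\Gamma$ and $\Phi$ are as in Theorem~\ref{main}. Fix a
normal subgroup $\Gamma_0$ of $\Out(F_n)$, of finite index $m$, such that
$\Gamma_0\leq\Gamma$ and $\Phi(\Gamma_0)$ acts trivially on
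$H_1(F_n,\Z/3)$.

\begin{definition}
An element $g\in\Out(F_n)$ \emph{realizes $\Phi$ at the basis $X$} if $B$
has a nontrivial normal subgroup $N$ such that $P_X(N)\leq\Gamma$ and
$\Phi=i_g$ on $P_X(N)$.
\end{definition}

\begin{lemma}\label{unique}
At most one element realizes $\Phi$ at $X$. If $g$ does so and
$\gamma\in\Gamma$, then $\Phi(\gamma)g\gamma^{-1}$ realizes $\Phi$ at
$\hat\gamma X$.
\end{lemma}

\begin{proof}
If $g$ and $g'$ both realize $\Phi$ at $X$, then by (F2) the element
$g^{-1}g'$ centralizes $P_X(N)$ for some nontrivial normal subgroup $N$ of
$B$. By Corollary~\ref{centralizer}(3) with $C=B$, it has a representative
that is the identity on $B$ and on $Y$. So $g=g'$. The second statement
holds because
$P_{\hat\gamma X}(\hat\gamma N)=\gamma P_X(N)\gamma^{-1}$.
\end{proof}

The next two propositions are proved in \S\ref{s:one} and \S\ref{s:all}.

\begin{proposition}\label{exists}
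For each basis $X$, some element $g_X$ realizes $\Phi$ at $X$.
\end{proposition}

\begin{proposition}\label{constant}
The element $g_X$ does not depend on $X$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $g$ be the common value of the $g_X$. Lemma~\ref{unique} gives
$g=\Phi(\gamma)g\gamma^{-1}$ for every $\gamma\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The image of an injection $\Gamma\to\Gamma$ is conjugate to $\Gamma$, so it
has the same index in $\Out(F_n)$ and equals $\Gamma$. The maps from the
normalizer of $\Gamma$ to $\Aut(\Gamma)$ and from $\Out(F_n)$ to
$\Comm(\Out(F_n))$ are onto by Theorem~\ref{main}. They are injective
because finite index subgroups have trivial centralizer, by
Lemma~\ref{unique} applied to their inclusions.
\end{proof}

\section{A pairing that detects exponential growth}\label{s:growth}

An outer automorphism $\phi$ has \emph{polynomial growth} if, for each
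conjugacy class $c$, the length of $\phi^k(c)$ is bounded by a polynomial
in $k$. A subgroup of $\Out(F_n)$ is \emph{UPG} if each of its elements has
polynomial growth and acts unipotently on $H_1(F_n,\Z)$. The goal of this
section is the following.

\begin{proposition}\label{upg}
For each basis $X$, the group $\Phi(P_X(B)\cap\Gamma_0)$ is UPG.
\end{proposition}

\subsection{The pairing}

We need only the following formal properties of attracting laminations.
They are in \cite[\S3.1 and \S3.3]{BFH1}; see in particular Lemma~3.1.13
and Proposition~3.3.3 there.

\begin{theorem}[Bestvina--Feighn--Handel]\label{laminations}
Each $\phi\in\Out(F_n)$ has a finite set $\Lam(\phi)$ of attracting
laminations, which is empty if and only if $\phi$ has polynomial growth.
One has $\Lam(g\phi g^{-1})=g\Lam(\phi)$, and $\Lam(\phi^k)=\Lam(\phi)$ for
$k>0$. For each $\Lambda$ in $\Lam=\bigcup_\phi\Lam(\phi)$, the logarithm
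of the expansion factor is a homomorphism
$\lambda_\Lambda:\Stab(\Lambda)\to\R$. It satisfies
$\lambda_{g\Lambda}(g\phi g^{-1})=\lambda_\Lambda(\phi)$, and
$\lambda_\Lambda(\phi)>0$ if and only if $\Lambda\in\Lam(\phi)$.
\end{theorem}

Extend $\lambda_\Lambda$ to a function on $\Out(F_n)$ by setting
$\lambda_\Lambda(\phi)=\lambda_\Lambda(\phi^k)/k$ if $\phi^k$ fixes
$\Lambda$ for some $k>0$, and $\lambda_\Lambda(\phi)=0$ otherwise. This
function is \emph{homogeneous}, meaning that
$\lambda_\Lambda(\phi^j)=j\lambda_\Lambda(\phi)$ for all $j\in\Z$. It
vanishes at $\phi$ unless $\Lambda\in\Lam(\phi)\cup\Lam(\phi^{-1})$. It is
positive at $\phi$ when $\Lambda\in\Lam(\phi)$, since $\phi$ permutes this
finite set.

Choose coset representatives $g_1=1,g_2,\dots,g_m$ for $\Gamma_0$ in
$\Out(F_n)$. For $\phi\in\Out(F_n)$ put $\phi_i=\Phi(g_i\phi^mg_i^{-1})$,
and define
$$Q(\phi,\psi)=\sum_{i=1}^m\ \sum_{\Lambda\in\Lam}
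\lambda_\Lambda(\phi_i)\,\lambda_\Lambda(\psi_i).$$
Only finitely many terms are nonzero. The sum over cosets is what allows us
to use conjugations that are not available in $\Gamma$.

\begin{lemma}\label{pairing}
The pairing $Q$ is symmetric and has the following properties.
\begin{enumerate}
\item $Q(g\phi g^{-1},g\psi g^{-1})=Q(\phi,\psi)$ for all $g\in\Out(F_n)$.
\item $Q(\phi,\cdot)$ is a homomorphism on the centralizer of $\phi$ in
$\Out(F_n)$.
\item If $Q(\phi,\phi)=0$, then $Q(\phi,\cdot)=0$ and $\Phi(\phi^m)$ has
polynomial growth.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $g_i$ by $\gamma g_i$, with $\gamma\in\Gamma_0$, conjugates
$\phi_i$ and $\psi_i$ by $\Phi(\gamma)$ and does not change the inner sum.
So $Q$ is independent of the representatives. Using the representatives
$g_ig$ gives (1). Part (3) holds because $Q(\phi,\phi)$ is a sum of
squares.

For (2), let $C$ be the centralizer of $\phi$ and let $\chi$ be the
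restriction of $Q(\phi,\cdot)$ to $C$. For $\psi\in C\cap\Gamma_0$, the
element $\Phi(g_i\psi g_i^{-1})$ commutes with $\phi_i$, and so permutes
the finite set $\Lam(\phi_i)\cup\Lam(\phi_i^{-1})$. Choose a finite index
normal subgroup $C_0$ of $C$, contained in $\Gamma_0$, for which all these
permutations are trivial. Then $\chi$ is a homomorphism on $C_0$, by
Theorem~\ref{laminations}. By (1) it is invariant under conjugation by $C$.
Hence $\chi|_{C_0}$ extends to a homomorphism $C\to\R$: compose it with the
transfer $C\to C_0/[C_0,C_0]$ and divide by $[C:C_0]$. This extension and
$\chi$ are both homogeneous and agree on $C_0$, so they are equal.
\end{proof}

\subsection{Twists have norm zero}

\begin{proof}[Proof of Proposition~\ref{upg}]
Let $y\in Y$. Since $n\geq4$, there is $z\in Y$ with $z\neq y^{\pm1}$. For
$u,w\in B$ put
$$\beta(u,w)=Q(\tau_y(u),\tau_z(w)).$$
By Lemma~\ref{pairing}(2) and symmetry, $\beta$ is a homomorphism in each
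variable, so it is a bilinear form on $H_1(B,\Z)=\Z^2$. Automorphisms of
$B$ extend to $F_n$ by the identity on $Y$. So $\beta$ is
$\GL(2,\Z)$-invariant, by Lemma~\ref{pairing}(1) and (\ref{natural}). The
only such form is $\beta=0$.

Fix $w\in B$, and let $\phi=\tau_y(w)$ and $\psi=\tau_z(w)$. By
(\ref{natural}), and by (\ref{diagonal}) with $u=1$, the elements $\phi$,
$\psi$ and $\phi\psi$ are conjugate. They commute, so
$$Q(\phi,\phi)=Q(\phi\psi,\phi\psi)
=Q(\phi,\phi)+2\beta(w,w)+Q(\psi,\psi)=2\,Q(\phi,\phi).$$
Therefore $Q(\phi,\phi)=0$, and so $Q(\tau_y(w),\cdot)=0$.

Now let $\pi=\prod_y\tau_y(w_y)\in P_X(B)\cap\Gamma_0$. Each factor
commutes with $\pi$, so $Q(\pi,\pi)=\sum_yQ(\pi,\tau_y(w_y))=0$. Thus
$\Phi(\pi)^m$, and hence $\Phi(\pi)$, has polynomial growth. The matrix of
$\Phi(\pi)$ on $H_1(F_n,\Z)$ therefore has all its eigenvalues on the unit
circle. It is also trivial mod $3$, and such a matrix is unipotent
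\cite[Proposition~3.5]{BFH2}.
\end{proof}

\section{Unipotent products of free groups}\label{s:products}

The Kolchin theorem \cite[Theorem~1.1]{BFH2} says that a finitely generated
UPG group is represented on a single marked graph, with edges
$E_1,\dots,E_l$, by maps of the form $E_i\mapsto v_iE_iu_i$, where $u_i$
and $v_i$ are loops in the earlier edges. We use only the free splitting
given by the top edge. There are two cases, according to whether this edge
separates.

\begin{theorem}[Bestvina--Feighn--Handel]\label{kolchin}
Let $k\geq2$ and let $H<\Out(F_k)$ be a finitely generated UPG group. Then
one of the following holds.
\begin{enumerate}
\item[(a)] $F_k=A_1*A_2$ with both factors nontrivial, and each element of
$H$ has a representative that preserves $A_1$ and $A_2$.
\item[(b)] $F_k=A*\langle t\rangle$, and each element of $H$ has a
representative that preserves $A$ and sends $t$ into $AtA$.
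\end{enumerate}
\end{theorem}

It is immediate from the definition that the images of $H$ in $\Out(A_i)$
or $\Out(A)$ are again UPG.

\begin{proposition}\label{products}
Let $k\geq2$, and let $D_1,\dots,D_r<\Out(F_k)$ be pairwise commuting,
finitely generated, nonabelian free groups that generate a UPG group $H$.
Then $r\leq2k-4$. If $r=2k-4$, then there are a basis of $F_k$, a numbering
$Y=\{y_1,\dots,y_r\}$, and nontrivial normal subgroups $N_j$ of $D_j$ such
that $N_j\leq\tau_{y_j}(B)$.
\end{proposition}

\begin{proof}
We induct on $k$. If $k=2$ then $r=0$, because unipotent subgroups of
$\GL(2,\Z)$ are abelian. Let $k\geq3$ and apply Theorem~\ref{kolchin}.

In case (a) the representatives are unique by (F4), so $H$ embeds in
$\Aut(A_1)\times\Aut(A_2)$. By (F2), each $D_j$ injects into some
$\Aut(A_i)$, and then $A_i$ has rank $k_i\geq2$. By (F1) and (F2), at most
one of the groups that inject into $\Aut(A_i)$ meets $\Inn(A_i)$
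nontrivially. The others inject into $\Out(A_i)$. By induction, at most
$2k_i-3$ of the $D_j$ inject into $\Aut(A_i)$. Summing over those $i$ with
$k_i\geq2$ gives $r\leq2k-5$.

In case (b), the kernel $L$ of $H\to\Out(A)$ lies in
$R_t\times R_{t^{-1}}\cong A\times A$. If $D_j\cap L$ is nontrivial, then
by (F2) it is nonabelian and projects injectively to one of the two
factors. By (F1), every other $D_i\cap L$ projects trivially to that
factor. So at most two of the $D_j$ meet $L$ nontrivially, and if two do,
then the intersections lie one in each factor. The other $D_j$ inject into
$\Out(A)$. By induction, $r\leq 2+(2k-6)$.

Suppose that equality holds. After renumbering,
$$N_1:=D_1\cap L=\tau_t(U),\qquad N_2:=D_2\cap L=\tau_{t^{-1}}(V),$$
with $U,V\leq A$ nonabelian. By induction there are a basis
$x_1,\dots,x_{k-1}$ of $A$, a numbering $y_3,\dots,y_r$ of its letters
outside $B=\langle x_1,x_2\rangle$, and nontrivial normal subgroups $N_j$
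of $D_j$, for $j\geq3$, whose images in $\Out(A)$ lie in $\tau_{y_j}(B)$.
Each $\phi\in N_j$, $j\geq3$, then has a representative with
$$\hat\phi|_A=\hat\tau_{y_j}(w),\qquad \hat\phi(t)=v^{-1}tu,$$
for some $w\in B$ and $u,v\in A$. As $\phi$ centralizes $N_1$ and $N_2$,
(\ref{natural}) and (\ref{slide}) give
\begin{equation}\label{commute}
u\hat\phi(a)u^{-1}=a\quad(a\in U),\qquad
v\hat\phi(b)v^{-1}=b\quad(b\in V).
\end{equation}
So the $A$-conjugacy classes of elements of $U$ and $V$ are fixed by
$N_3,\dots,N_r$. By Corollary~\ref{centralizer}(1), applied in $A$, they
are carried by $B$. (If $k=3$ then $B=A$ and this is trivial.) By (F4),
$U\leq cBc^{-1}$ and $V\leq dBd^{-1}$ for some $c,d\in A$.

Replace $t$ by $d^{-1}tc$, and define $U,V,u,v$ using the new $t$. By
(\ref{slide}) we now have $U,V\leq B$. Since $\hat\phi$ is the identity on
$B$, (\ref{commute}) says that $u$ centralizes $U$ and $v$ centralizes $V$.
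Hence $u=v=1$, so $\phi=\tau_{y_j}(w)$ in the basis
$(x_1,\dots,x_{k-1},t)$. Take $y_1=t$ and $y_2=t^{-1}$.
\end{proof}

\section{Realizing $\Phi$ at one basis}\label{s:one}

We first combine the last two sections. For a basis $X'$ we write $B'$ and
$Y'$ for the associated free factor and set of letters.

\begin{lemma}\label{factors}
For each basis $X$ there are a basis $X'$, a bijection $y\mapsto y'$ from
$Y$ to $Y'$, a nontrivial normal subgroup $N$ of $B$ with
$P_X(N)\leq\Gamma$, and injective homomorphisms $f_y:N\to B'$ such that
$$\Phi(\tau_y(w))=\tau_{y'}(f_y(w))\qquad
\text{for all }y\in Y,\ w\in N.$$
\end{lemma}

\begin{proof}
The group $K=\{w\in B:\tau_y(w)\in\Gamma_0\text{ for all }y\in Y\}$ is
normal and has finite index in $B$. By Proposition~\ref{upg}, we may apply
Proposition~\ref{products} to the $2n-4$ groups $\Phi(\tau_y(K))$. This
gives $X'$, the bijection, and nontrivial normal subgroups $N_y$ of $K$
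with $\Phi(\tau_y(N_y))\leq\tau_{y'}(B')$. Each $N_y$ has finitely many
conjugates in $B$, all normal in $K$. Let $N$ be the intersection of all
conjugates of all the $N_y$. It is nontrivial by (F2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{exists}]
We keep the notation of Lemma~\ref{factors} and argue in three steps.

\head{Step 1 (The maps $f_y$ agree):}
Let $y,z\in Y$ with $z\neq y^{\pm1}$, and let $u\in B$. The basis used in
(\ref{diagonal}) has the same $B$ as $X$. Applying Lemma~\ref{factors} to
that basis, and using (F2), we find a nontrivial normal subgroup $M\leq N$
of $B$ such that
$$\Phi(\tau_z^*(M))=
\{\tau_{y'}(f_y(uwu^{-1}))\,\tau_{z'}(f_z(w)):w\in M\}$$
lies in a twist group. By Corollary~\ref{diagonals}, $z'\neq(y')^{-1}$, and
there is $c\in B'$, depending on $y$, $z$ and $u$, with
\begin{equation}\label{agree}
f_y\circ i_u=i_c\circ f_z
\end{equation}
on $M$. By (F3), (\ref{agree}) holds on $N$.

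Since $(y')^{-1}$ is neither $y'$ nor $z'$ for any $z\neq y^{\pm1}$, it is
$(y^{-1})'$. Put $f=f_{x_3}$. Take $u=1$ in (\ref{agree}), and compare
$x_3^{-1}$ with $x_3$ by way of $x_4$. We find $c_y\in B'$ with
$f_y=i_{c_y}\circ f$ for every $y\in Y$. Change $X'$ by replacing each $y'$
with $(c_{y^{-1}})^{-1}y'c_y$; this is consistent with inversion. By
(\ref{slide}), we now have $f_y=f$ for all $y$.

\head{Step 2 (Extending $f$ to $B$):}
By (\ref{agree}), for each $u\in B$ there is $\theta(u)\in B'$ with
$$f\circ i_u=i_{\theta(u)}\circ f.$$
It is unique by (F1). Hence $\theta:B\to B'$ is a homomorphism that extends
$f$. Its kernel meets $N$ trivially, so $\theta$ is injective by (F2).

\head{Step 3 (The extension is onto):}
Extend $\alpha\in\Aut(B)$ by the identity on $Y$, and let $\gamma$ be the
resulting outer automorphism. For $\alpha$ in a finite index subgroup of
$\Aut(B)$ we have $\gamma\in\Gamma$. Put $h=\Phi(\gamma)$ and fix $y\in Y$.
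Applying $\Phi$ to $\gamma\tau_y(w)\gamma^{-1}=\tau_y(\alpha(w))$ gives
$$h\,\tau_{y'}(\theta(w))\,h^{-1}=\tau_{y'}(\theta\alpha(w))\qquad
\text{for }w\in N\cap\alpha^{-1}(N).$$
By Corollary~\ref{centralizer}(2), $h$ has a representative with
$\hat h\theta=\theta\alpha$ on $N\cap\alpha^{-1}(N)$, and hence on $B$ by
(F3). The rank two free factors $B'$ and $\hat h(B')$ both contain the
nonabelian group $\theta(B)$, so they are equal by (F4).
Lemma~\ref{ranktwo}, with $\alpha'=\hat h|_{B'}$, shows that
$\theta(B)=B'$.

\medskip
There is therefore an automorphism $\hat g$ of $F_n$ that restricts to
$\theta$ on $B$ and sends each $y\in Y$ to $y'$. By (\ref{natural}),
$$g\,\tau_y(w)\,g^{-1}=\tau_{y'}(f(w))=\Phi(\tau_y(w))$$
for all $y\in Y$ and $w\in N$. So $g$ realizes $\Phi$ at $X$.
\end{proof}

\section{Changing the basis}\label{s:all}

\begin{proof}[Proof of Proposition~\ref{constant}]
By Nielsen's theorem, any two bases are joined by a sequence of
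permutations, inversions, and replacements of $x_1$ by $x_1x_2$. The moves
in Steps 1 and 3 below generate all of these, so it is enough to show that
they do not change $g_X$. Step 2 is needed for Step 3.

\head{Step 1 (Moves that preserve $P_X(N)$):}
Consider a change of the basis of $B$, a permutation or inversion of
$x_3,\dots,x_n$, or the replacement of $y\in Y$ by $yu$ with $u\in B$. By
(\ref{slide}), none of these changes $P_X(N)$ when $N$ is normal in $B$.
So none of them changes $g_X$.

\head{Step 2 (Replacing $x_3$ by $x_3x_4$):}
Let $X'$ be the new basis and let $\tau'$ denote its twists. Write $x=x_3$,
$y=x_4$, $z=xy$ and $E=\langle B,x_5,\dots,x_n\rangle$. For $w\in B$ we
have
$$\tau_{x^{-1}}(w)=\tau'_{z^{-1}}(w),\qquad
\tau_y(w)=\tau'_z(w)\tau'_y(w),\qquad
\tau'_{y^{-1}}(w)=\tau_x(w)\tau_{y^{-1}}(w),$$
and $\tau_s(w)=\tau'_s(w)$ for $s=x_i^{\pm1}$, $i\geq5$. By (F2), choose one
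$N$ that serves for both $g_X$ and $g_{X'}$. For $w\in N$, all these
elements lie in $P_X(N)\cap P_{X'}(N)$, and so commute with
$h=g_X^{-1}g_{X'}$.

Apply Corollary~\ref{centralizer}(2) and (3), with $C=B$, to the left side
of each identity. We obtain a single representative $\hat h$ that is the
identity on $E$, preserves each of $\langle E,y\rangle$,
$\langle E,x\rangle$ and $\langle E,z\rangle$, and satisfies
$$\hat h(x)\in x\langle E,y\rangle,\qquad
\hat h(y)\in\langle E,x\rangle y,\qquad
\hat h(y)\in y\langle E,z\rangle.$$
Since $\hat h(x)\in\langle E,x\rangle$ and $\hat h(y)\in\langle E,y\rangle$,
the first two conditions give $\hat h(x)=xe$ and $\hat h(y)=e'y$ with
$e,e'\in E$. The third gives $y^{-1}e'y\in\langle E,z\rangle$. As
$F_n=\langle E,z\rangle*\langle y\rangle$, this forces $e'=1$. Then
$y^{-1}ey=z^{-1}\hat h(z)\in\langle E,z\rangle$, so $e=1$ as well. Hence
$h=1$.

\head{Step 3 (Exchanging $x_2$ and $x_3$):}
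Let $t$ be $x_n$ or $x_n^{-1}$, let $w\in A_t$, and let
$\hat\gamma=\hat\tau_t(w)$. The basis $\hat\gamma X$ is obtained from $X$
by multiplying $t$ by the letters of $w$, one at a time. Each
multiplication is a composition of moves from Steps 1 and 2, so
$g_{\hat\gamma X}=g_X$. If $\gamma\in\Gamma$, then Lemma~\ref{unique} gives
$\Phi(\gamma)=g_X\gamma g_X^{-1}$. Thus $\Phi=i_{g_X}$ on $R_t\cap\Gamma$
and on $R_{t^{-1}}\cap\Gamma$.

Let $X'$ be obtained from $X$ by exchanging $x_2$ and $x_3$. Since
$n\geq4$, the bases $X$ and $X'$ have the same $R_t$ and $R_{t^{-1}}$, and
the previous paragraph applies to both. So $h=g_X^{-1}g_{X'}$ centralizes
$\tau_t(U)$ and $\tau_{t^{-1}}(U)$ for some finite index normal subgroup
$U$ of $A_t$. By Corollary~\ref{centralizer}(3) with $C=A_t$, the element
$h$ has a representative that is the identity on $A_t$ and fixes $t$. Hence
$h=1$.
\end{proof}

\end{document}
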